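# Sustainable spending and portfolio decisions with general preferences and general markets

Claude

*Autonomous unpublished manuscript*

Keywords: fund sustainability, dynamic risk taking, social discounting

ABSTRACT

We solve the spending and portfolio problem of a perpetual fund whose owners require that welfare never be expected to decline. The problem has been solved for power (CRRA) utility and i.i.d. returns. We allow any arbitrage-free semimartingale market, any exogenous social norm, and any utility function whose relative risk aversion lies between two constants above one. We give a necessary and sufficient condition for a sustainable plan to exist and show that the best one is unique. It is the unconstrained optimum for an endogenous, stochastic rate of time preference. With CRRA utility, in every market, this rate is the smaller of the owners' own rate and the fund's current spending rate. For constant investment opportunities, we construct the policy functions. Whatever the utility function, the spending rate is at most the riskless rate, less the growth of the norm, plus half of the portfolio's risk premium. Equality holds exactly where the constraint binds. Decreasing relative risk aversion, as implied by a soft social norm, makes the equity share strictly procyclical. Above an explicit level of impatience, the constraint always binds, and the spending rate is procyclical as well. The known result that sustainability leaves the portfolio undistorted can fail when either CRRA utility or i.i.d. returns is dropped.

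# 1. Introduction

This paper asks how much a perpetual fund can spend, and how it should invest, if it is not to favor the present generation at the expense of later ones. We use the criterion of Arrow et al. (2004), in the form given to it under risk by Campbell and Martin (2025): at no date and in no state may welfare be expected to fall. Subject to that requirement, the owners maximize discounted expected utility.

Our first result solves this problem in an arbitrary market. Interest rates and risk premia may vary, prices may jump, and the spending norm may carry risk that cannot be hedged. The constraint acts by replacing the owners' rate of time preference with a lower, state-dependent rate. For CRRA utility, that rate can be read from the fund's accounts without a model of returns: it is the spending rate, capped at the owners' own rate.

Our second result describes the policy functions in the market of Merton (1971) for general utility. Spending is limited by a formula in which preferences enter only through the equity share. The equity share rises with wealth whenever relative risk aversion falls with consumption. For sufficiently impatient owners, the whole plan is independent of their impatience.

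Our starting point is Mork, Harang, Trønnes, and Bjerketvedt (2022). They represent a soft social norm by joining two CRRA functions, and their solution displays procyclical risk taking and spending well below the expected return. They discuss sustainability but do not impose it. The common practical substitute, spending the expected return, depletes the fund almost surely (Dybvig and Qin, 2021) and encourages reaching for yield (Campbell and Sigalov, 2022).

The closest earlier work is Campbell and Martin (2025). With CRRA utility and i.i.d. returns, they find that the constraint does not affect the portfolio and caps the spending rate between the riskless rate and the expected return. Under geometric Brownian motion, the cap is exactly halfway. In their setting, the value function is a power function and the constraint is an inequality between constants. Outside it, the constraint involves the unknown value of the constrained problem at every date. We find that the halfway rule does not depend on CRRA utility, whereas the neutrality of the portfolio does.

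Under certainty, the question goes back to Solow (1974). Asheim and Mitra (2010) study a criterion that disregards the present generation whenever it is better off than the future, and our Lemma 1 is a stochastic version of their idea. Minimization over discount rates is the defining feature of Geoffard's (1996) variational utility. Jeon and Kwak (2024) and Ha et al. (2026) treat a different constraint, an exogenous floor on welfare. For unconstrained investors concerned with terminal wealth, Borell (2007) and Xia (2011) show that decreasing relative risk aversion makes the risky share increase with wealth.

The main technical obstacle is that the multiplier on the constraint moves welfare weight toward later generations, so that the weight might escape to infinity. We prove that this cannot happen, without assuming stationarity or any transversality condition.

Section 2 sets up the model and states the general solution. Section 3 treats constant investment opportunities. Section 4 discusses portfolio distortions and the implications for actual funds, and Section 5 concludes. The two theorems are proved in the appendices.

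# 2. The Model

## 2.1. Utility function

Instantaneous utility is $u(c/x)$, where $c$ is spending and $x$ the social norm. We assume that $u'$ is positive and locally absolutely continuous on $(0,\infty)$, and that almost everywhere

$$1<\gamma_2\le\gamma(c)\equiv-\frac{cu''(c)}{u'(c)}\le\gamma_1<\infty. \tag{1}$$

Then $u(0)=-\infty$, and we may normalize so that $u(\infty)=0$. Write $\tau=1/\gamma$, $\tau_j=1/\gamma_j$, $p_j=\gamma_j-1$, and $I=(u')^{-1}$. Integrating (1) gives

$$p_2\le\frac{cu'(c)}{|u(c)|}\le p_1,\qquad \lambda^{-p_1}\le\frac{u(\lambda c)}{u(c)}\le\lambda^{-p_2}\quad(\lambda\ge1). \tag{2}$$

CRRA utility is the case $\gamma_1=\gamma_2$. The soft social norm of Mork et al. (2022) is, up to an additive constant,

$$u(c)=\begin{cases}-(c^{-p_1}-1)/p_1-1/p_2,&c<1,\\ -c^{-p_2}/p_2,&c\ge1,\end{cases}\qquad \gamma_1>\gamma_2. \tag{3}$$

## 2.2. Dynamic setup

The filtration satisfies the usual conditions and is initially trivial. Spending plans and discount rates are optional processes, and relations between them hold $dt\otimes d\mathbb P$-almost everywhere. All amounts are measured in units of the bank account. Risky prices form an $\mathbb R^d$-valued semimartingale $S$, and the norm $x$ is any strictly positive optional process.

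A plan $c\ge0$ is affordable, written $c\in\mathcal A(w)$, if for some predictable $S$-integrable holdings $\varphi$,

$$W_t=w+\int_0^t\varphi_s\,dS_s-\int_0^tc_s\,ds\ge0\quad\text{for all }t. \tag{4}$$

We then say that $W$ finances $c$.

Our only assumption on the market is that there is no unbounded profit with bounded risk on any finite horizon. Let $\mathcal Z$ be the set of strictly positive local martingales $Z$, with $Z_0=1$, whose product with every nonnegative self-financing wealth process is a local martingale. Chau et al. (2017) show that the assumption is equivalent to $\mathcal Z\ne\emptyset$, and that[^1]

$$c\in\mathcal A(w)\iff\sup_{Z\in\mathcal Z}\mathbb E\int_0^\infty Z_tc_t\,dt\le w. \tag{5}$$

Given the owners' rate of time preference $\rho>0$, welfare at date $t$ is the càdlàg process

$$V_t=\mathbb E_t\int_t^\infty\rho e^{-\rho(s-t)}u(c_s/x_s)\,ds. \tag{6}$$

A plan is *sustainable* if $V_0>-\infty$ and $V_t$ is a submartingale. When $V_0$ is finite, $V_t-\rho\int_0^t(V_s-u(c_s/x_s))\,ds$ is a martingale, so the requirement is equivalent to

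$$u(c_t/x_t)\le V_t. \tag{7}$$

The constraint *binds* when (7) is an equality. We write $V(w)$ for the supremum of $V_0$ over sustainable plans in $\mathcal A(w)$, with $V(w)=-\infty$ if there are none.

[^1]: Proposition 2.1 and Lemma 3.1 of the arXiv version, applied with the clock $1-e^{-t}$.

## 2.3. Analytical properties

Call a process $\delta$ with values in $[0,\rho]$ a *discount rate*, and define

$$U^\delta(c)=\mathbb E\int_0^\infty\delta_t\,e^{-\int_0^t\delta_sds}\,u(c_t/x_t)\,dt, \tag{8}$$

with $0\cdot\infty=0$. The owners' objective is $U^\rho$.

**Theorem 1.** *Let $w>0$.*

*(a) The value of the sustainable problem is*

$$V(w)=\inf_\delta\ \sup_{c\in\mathcal A(w)}U^\delta(c). \tag{9}$$

*Thus a sustainable plan is affordable if and only if the right-hand side is finite. This condition does not depend on $w$. Suppose that it holds.*

*(b) There is a unique optimal sustainable plan, and the infimum in (9) is attained. A sustainable $c\in\mathcal A(w)$ is optimal if and only if there is a discount rate $\delta$ such that*

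- *(i) $\delta_t=\rho$ whenever the constraint does not bind;*
- *(ii) $\mathbb E\big[e^{-\int_0^T\delta_sds}\,V_T\big]\to0$ as $T\to\infty$;*
- *(iii) $c$ maximizes $U^\delta$ over all of $\mathcal A(w)$.*

*(c) Let $W$, with $W_0=w$, finance the optimal plan, and let $\eta_t=c_t/W_t$ be the spending rate. Every $\delta$ as in (b) satisfies*

$$\min\Big\{\rho,\frac{p_2}{p_1}\eta_t\Big\}\le\delta_t\le\min\Big\{\rho,\frac{p_1}{p_2}\eta_t\Big\}. \tag{10}$$

*In particular, with CRRA utility,*

$$\delta_t=\min\{\rho,\ c_t/W_t\}. \tag{11}$$

The proof is in Appendix A. Formula (9) replaces a continuum of forward-looking constraints with a family of ordinary Merton problems. Every discount rate gives an upper bound on attainable welfare, against which any proposed rule can be judged. By (11), a CRRA fund that optimally spends 2 percent of its wealth, with $\rho$ equal to 4 percent, is at that moment discounting utility at 2 percent. This holds whatever process generates its returns.

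The optimal plan is also time consistent. Suppose that at some date, on some event, another sustainable continuation financed by the same wealth gave higher welfare. Switching to it would raise $V_0$ and could only relax (7) at earlier dates, which contradicts optimality.

# 3. Solution with Constant Investment Opportunities

Let the riskless rate be $r$, and let equity follow a geometric Brownian motion with premium $\pi>0$ and volatility $\sigma>0$. The norm grows at the constant rate $g$. From now on, wealth and spending are measured in units of the norm. With equity share $\omega$,

$$dW_t=\big[(\nu+\omega_t\pi)W_t-c_t\big]dt+\omega_t\sigma W_t\,dB_t,\qquad\nu=r-g. \tag{12}$$

The net rate $\nu$ may be negative. Define

$$\theta=\frac\pi\sigma,\qquad a=\frac{\theta^2}2,\qquad\omega_j=\frac{\pi}{\gamma_j\sigma^2},\qquad k_j=\nu+\tfrac12\omega_j\pi=\nu+a\tau_j. \tag{13}$$

## 3.1. Policy functions

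Let $e(w)=u^{-1}(V(w))$ be the constant level of spending that gives the same welfare as the optimal plan. By (7), spending may not exceed $e(w)$. The Hamilton-Jacobi-Bellman equation is therefore

$$\max_{\omega,\ c\le e(w)}\Big\{\rho\,[u(c)-V]+V'\,[(\nu+\omega\pi)w-c]+\tfrac12\sigma^2\omega^2w^2V''\Big\}=0. \tag{14}$$

Because the bound on $c$ depends on $V$, the equation remains nonlinear after the usual dual transformation. Appendix B constructs a solution, verifies it by means of Theorem 1, and establishes the following.

**Theorem 2.** *Suppose that $k_1>0$.*

*(a) The value function is finite and twice continuously differentiable, with $V'>0>V''$. The optimal policy functions, and a discount rate satisfying (i)–(iii), are*

$$c(w)=\min\{e(w),\,I(V'(w)/\rho)\},\qquad\omega(w)=-\frac{\pi}{\sigma^2}\frac{V'(w)}{wV''(w)},\qquad\delta(w)=\min\{\rho,e'(w)\}. \tag{15}$$

*(b) At every wealth level,*

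$$\frac{c(w)}w\le r-g+\tfrac12\,\omega(w)\,\pi, \tag{16}$$

*with equality if and only if the constraint binds.*

*(c) The equity share lies in $[\omega_1,\omega_2]$. If $\gamma$ is nonincreasing and not constant, then $\omega'(w)>0$ for all $w$, and $\omega$ rises from $\pi/(\gamma(0+)\sigma^2)$ to $\pi/(\gamma(\infty)\sigma^2)$.*

*(d) If*

$$\rho\ge\bar\rho\equiv\max\{k_2,\ k_1\gamma_1/\gamma_2\}, \tag{17}$$

*then the constraint binds at every wealth level, $u(c_t)$ is a martingale, and the optimal plan does not depend on $\rho$.*

*For the soft social norm (3), the hypothesis is also necessary: if $k_1\le0$, no sustainable plan is affordable.*

The reason for (16) is visible in (14). At the optimal portfolio, the utility cost of risk absorbs exactly half of the risk premium, whatever the shape of $V$. Only the other half can be spent without an expected loss of welfare. Where the constraint binds on an interval of wealth levels, (15) also shows that the discount rate is the marginal propensity to consume.

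Suppose that $\gamma$ is nonincreasing and not constant, and that (17) holds. Then (16) is an equality whose right-hand side increases strictly with wealth. Every financial loss therefore calls for both a lower equity share and a more than proportional cut in spending. Moreover, $c=e$ is continuously differentiable. The unconstrained solution of Mork et al. (2022) has a kink at the norm and smooths spending below it. Both features disappear.

Under (17), the plan also answers Solow's question under risk: it has the highest initial spending of any sustainable plan. Indeed, if $c'$ is right-continuous, sustainable, and affordable, then

$$u(c_0')\le V_0(c')\le V(w)=u(c(w)). \tag{18}$$

## 3.2. Behavior over time

Write $s=\omega\sigma^2/\pi\in[\tau_1,\tau_2]$. Along the optimal plan, $\ln W$ has bounded volatility and drift $\nu+2as-c/W-as^2$. By (16), the drift is at least $as(1-s)$. Hence, almost surely,

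$$\liminf_{t\to\infty}\frac{\ln W_t}{t}\ge a\min_j\tau_j(1-\tau_j)>0. \tag{19}$$

The fund eventually outgrows the norm, even if the norm grows faster than the riskless rate.

Under (17), $c_t\ge k_1W_t\to\infty$, so $-u(c_t)$ is a positive continuous martingale that tends to zero. Optional stopping then gives the exact risk of spending cuts:

$$\mathbb P\Big(\inf_tc_t\le\underline c\Big)=\frac{u(c_0)}{u(\underline c)},\qquad0<\underline c\le c_0. \tag{20}$$

Given initial spending, this probability does not depend on the market parameters.

# 4. Discussion

## 4.1. Comparison with the CRRA model with i.i.d. returns

In Campbell and Martin's setting, the spending rate is constant, and by (11) so is $\delta$. The constraint then merely makes the owners more patient, and patience does not affect a CRRA portfolio. Two examples show that both of their assumptions matter.

First, keep the market of Section 3, with $k_1>0$, and adopt the soft norm (3). Let $\xi_t=e^{-(\nu+a)t-\theta B_t}$ be the state-price density. Unconstrained spending is $\max_jY_t^{-\tau_j}$, where $Y_t=ye^{\rho t}\xi_t$ and $y$ is fixed by the budget. A lognormal calculation gives

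$$\mathbb E\int_0^\infty\xi_tY_t^{-\tau_j}dt=\frac{y^{-\tau_j}}{\eta_j},\qquad\eta_j=\tau_j\rho+(1-\tau_j)k_j.$$

In particular, $y^{-\tau_2}\le\eta_2w$. Differentiating the budget in $y$ shows that the unconstrained equity share is an average of $\omega_1$ and $\omega_2$. The weight on $\omega_1$ is the fraction of wealth that pays for spending in states below the norm, which is at most

$$\frac{y^{-\tau_1}}{\eta_1w}\le\frac{(\eta_2w)^{\tau_1/\tau_2}}{\eta_1w}.$$

This tends to zero as $\rho\to\infty$, so the unconstrained share tends to $\omega_2$. By Theorem 2, the sustainable share stays fixed, strictly below $\omega_2$. At any given wealth, the constraint thus lowers the risk taking of sufficiently impatient owners.

Second, keep CRRA utility, with $\gamma=2$, $\rho=4$ percent, and a constant norm. Let the interest rate be constant until date 1, when a fair coin fixes it permanently at $R=1$ percent or $R=4$ percent. The only risky asset is a fair bet on the coin.

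After date 1, the best sustainable plan spends $RW$ forever, by Theorem 1(b) with $\delta=R$. Its welfare is $-1/(RW)$, whereas unconstrained welfare is $-4\rho/((\rho+R)^2W)$. In both problems, the bet maximizes $\mathbb EV_1$. The sustainable fund therefore makes $W_1$ proportional to $R^{-1/2}$, and the unconstrained fund makes it proportional to $1/(\rho+R)$. They stake $1/3$ and $3/13$ of their wealth, respectively, on the low rate. Here, sustainability increases the demand for insurance against low interest rates.

## 4.2. Implications for perpetual funds

Mork et al. (2022), motivated by the Norwegian sovereign wealth fund, use $r=2.5\%$, $\pi=4.8\%$, $\sigma=17.89\%$, $g=1.9\%$, $\rho=4\%$, $\gamma_1=6$, and $\gamma_2=2$. These values give $\bar\rho\approx3.6\%$, so the constraint binds at every wealth level. Table 1 follows directly from Theorem 2.

*Table 1: The sustainable plan with a soft social norm (rounded)*

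| | $w\to0$ | $w\to\infty$ |
|---|---|---|
| Equity share | 25% | 75% |
| Expected portfolio return | 3.7% | 6.1% |
| Spending rate | 1.2% | 2.4% |

By (18), a rule that spends 3 percent of the fund is not sustainable with these parameters, whatever the portfolio. This conclusion concerns a fund that has no inflows and must keep pace with a growing norm.

With a soft norm, sustainability is possible if and only if

$$g<r+\frac{\pi^2}{2\gamma_1\sigma^2},$$

which here means $g<3.1\%$. The limit is set by risk aversion below the norm. Neither a larger fund nor a greater tolerance for risk in good times relaxes it.

## 4.3. Mandates

Under (17), a mandate needs only one schedule, the equity share as a function of wealth relative to the norm. Spending then follows from (16). Owners who agree on risk preferences but disagree about time preference will choose the same mandate, provided that all of their rates satisfy (17).

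Owners who agree only on the bound $\gamma_1$ can use the constant mandate $\omega=\omega_1$, $c/W=k_1$. It makes $c_t^{-p_1}$ a martingale. By (1), $u(c)$ is a convex function of $c^{-p_1}$, so $u(c_t)$ is a submartingale and (7) holds. This mandate is therefore sustainable for every $\rho$ and every utility function satisfying (1).

# 5. Summary and Conclusions

The requirement that welfare not be expected to decline leads to a well-posed problem in any arbitrage-free market where it can be met at all. Its unique solution is an ordinary optimum under a stochastic rate of time preference that is closely tied to the spending rate.

With constant investment opportunities, the halfway rule holds for every utility function in our class, and a soft social norm continues to make risk taking procyclical. In general, however, a fund cannot choose its portfolio first and impose sustainability afterward, because the constraint changes the portfolio.

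We have assumed an exogenous norm, no outside income, and relative risk aversion bounded between two constants above one. Our arguments do not cover cases in which these assumptions fail.

# Appendix A: Proof of Theorem 1

It is convenient to work with losses. For a plan $c$, put $N=-u(c/x)$. For any process $N\ge0$, put

$$L_t=(\mathcal LN)_t=\mathbb E_t\int_t^\infty\rho e^{-\rho(s-t)}N_s\,ds.$$

For a discount rate, put $M_t=e^{-\int_0^t\delta_sds}$ and $D=\delta M$. The weights $D$ that arise are exactly the members of

$$\mathcal D=\Big\{D:\ 0\le D_t\le\rho\Big(1-\int_0^tD_s\,ds\Big)\Big\},$$

since for such a $D$ we have $M=1-\int D\ge e^{-\rho t}$ and can take $\delta=D/M$. The set $\mathcal D$ is convex, bounded, and closed in the Hilbert space of optional processes with measure $e^{-t}dt\otimes d\mathbb P$. It is therefore weakly compact. Define

$$F(c,D)=\mathbb E\int_0^\infty DN\,dt,\qquad\Phi(c)=\sup_{D\in\mathcal D}F(c,D),\qquad G(D)=\inf_{c\in\mathcal A(w)}F(c,D).$$

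### A.1. Two identities

Suppose that $L_0<\infty$. Then $e^{-\rho t}L_t+\int_0^t\rho e^{-\rho s}N_s\,ds$ is a martingale. Integrate $e^{\rho t}M_t$ against it. The integrand and its time derivative are bounded on bounded intervals, so integration by parts shows that the result is again a true martingale. Explicitly,

$$M_tL_t+\int_0^tDN\,ds+\int_0^t(\rho-\delta)M(N-L)\,ds\quad\text{is a martingale.} \tag{A1}$$

The case $\delta=0$ justifies (7). For a sustainable plan, the last integrand is nonnegative. Then $ML+\int DN\,ds$ is a nonnegative supermartingale, and $F(c,D)\le L_0$, with equality for $\delta=\rho$. Hence

$$\Phi(c)=L_0\quad\text{for every sustainable }c. \tag{A2}$$

Taking expectations in (A1) and letting $t\to\infty$ also shows that, for sustainable $c$,

$$F(c,D)=L_0\iff\text{(i) and (ii) hold.} \tag{A3}$$

The second identity rescales a plan. Let $W$ finance $c$ and have paths bounded away from zero on bounded intervals. Put $K_t=\int_0^t(c_s/W_s)\,ds$. Suppose that $m\ge0$, and that $n\ge0$ is continuous and adapted, with $dn=(n-m)\,dK$. Then

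$$d(nW)=n\varphi\,dS-mc\,dt, \tag{A4}$$

so $nW$ finances $mc$.

### A.2. Making a plan sustainable

**Lemma 1.** *If $\Phi(c)<\infty$, there is a sustainable plan $c'\le c$ whose initial loss is at most $\Phi(c)$.*

*Proof.* Fix $T$, and note that $\mathbb E\int_0^TN\,dt<\infty$. Define

$$N^{T,0}=N\,1_{t<T},\qquad N^{T,j+1}=\max\{N,\mathcal LN^{T,j}\}\,1_{t<T}.$$

These processes increase in both $j$ and $T$. The numbers $b_j=\sup_t\mathbb E(\mathcal LN^{T,j})_t$ are bounded, because

$$b_{j+1}\le\rho\,\mathbb E\int_0^TN\,dt+(1-e^{-\rho T})\,b_j.$$

The limit in $j$ thus satisfies $N^T=\max\{N,L^T\}1_{t<T}$, where $L^T=\mathcal LN^T$ has $L_0^T<\infty$ and $L^T_T=0$.

Apply (A1) to $N^T$ with $\delta=\rho\,1_{\{N>L^T\}}$. Before $T$, the last integrand vanishes and $DN^T=DN$. Therefore

$$L^T_0=\mathbb E\int_0^TDN\,dt\le\Phi(c).$$

As $T\to\infty$, monotone convergence gives a process $N'=\max\{N,\mathcal LN'\}$ with $(\mathcal LN')_0\le\Phi(c)$. Take $c'=x\,u^{-1}(-N')$. ∎

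### A.3. The value and the existence of an optimal plan

Let $\ell=\sup_DG(D)$. By (A2), every affordable sustainable plan has $L_0\ge\ell$. If $\ell=\infty$, there is no such plan.

Suppose that $\ell<\infty$, and define

$$F_n(c,D)=\mathbb E\int_0^nD_t\,|u(c_t/x_t+1/n)|\,dt.$$

These functions are finite, convex in $c$, and linear and weakly continuous in $D$. They increase to $F$. The minimax theorem of Fan (1953) applies to any real function that is convex on one convex set, and concave and upper semicontinuous on another that is compact. It gives

$$\inf_c\max_DF_n=\max_D\inf_cF_n\le\ell.$$

Choose $c^n\in\mathcal A(w)$ with $\max_DF_n(c^n,D)\le\ell+1/n$. Any sequence of nonnegative functions has convex combinations $\tilde c^n\in\operatorname{conv}(c^n,c^{n+1},\dots)$ that converge almost everywhere in $[0,\infty]$ (Delbaen and Schachermayer, 1994, Lemma A1.1). By (5) and Fatou's lemma, the limit $c$ is finite and belongs to $\mathcal A(w)$.

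For $j\ge n$, convexity and monotonicity give $F_n(\tilde c^j,D)\le\ell+1/j$. Letting $j\to\infty$ and then $n\to\infty$ yields $\Phi(c)\le\ell$. Lemma 1 now supplies an affordable sustainable plan with $L_0\le\ell$.

This proves (9) and the existence of an optimal plan. Finiteness does not depend on $w$, by (2) and $\mathcal A(\lambda w)=\lambda\mathcal A(w)$.

### A.4. The distant future

The next lemma prevents welfare weight from escaping to infinity. If the cumulative spending rate $K$ diverges, a little extra saving makes distant generations very rich. If $K$ converges, their spending is so small relative to wealth that it can be multiplied cheaply. The construction does both without knowing which case will occur.

**Lemma 2.** *If $\mathcal A(w)$ contains a sustainable plan, it contains a plan $\hat c$ with $\Phi(\hat c)<\infty$ and*

$$\lim_{T\to\infty}\ \sup_{D\in\mathcal D}\ \mathbb E\int_T^\infty D_t\,|u(\hat c_t/x_t)|\,dt=0.$$

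*Proof.* Let $c\in\mathcal A(w)$ be sustainable. Adding one unit of the bank account, we can finance it by a process $W\ge1$ with $W_0=w+1$. Define $K$ as in A.1, and for integers $i,j\ge1$ put

$$\sigma_{j,i}=\inf\{t:K_t\ge i4^{-j}\}.$$

Since $L$ is a nonnegative supermartingale, each $L_{\sigma_{j,i}}1_{\sigma_{j,i}<\infty}$ is integrable. By dominated convergence, there are constants $T_j\ge j$ such that

$$\sum_{i\le2j4^j}\mathbb E\big[L_{\sigma_{j,i}};\ T_j<\sigma_{j,i}<\infty\big]\le2^{-j}. \tag{A5}$$

Let $\sigma_j\le\infty$ be the first of the times $\sigma_{j,1},\sigma_{j,2},\dots$ that exceeds $T_j$, and set

$$m=1+e^{K/2}+\sum_{j\ge1}2^j\,1_{(T_j,\sigma_j]}.$$

The process $K$ grows by at most $4^{-j}$ on $(T_j,\sigma_j]$, so $\int_0^\infty me^{-K}dK\le4$ on every path. Applying (A4) with

$$n_t=e^{K_t}\Big(4-\int_0^tme^{-K}dK\Big)$$

shows that $mc\in\mathcal A(4w+4)$.

We now bound the loss from $mc$ after $T_j$. By (2), the dates at which $m\ge2^j$ contribute at most $2^{-jp_2}L_0$.

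At any other date $t>T_j$, we have $t>\sigma_j$ and $K_t<2j$. Thus $T_j<\sigma_{j,i}<t$ for some $i\le2j4^j$. The supermartingale property in A.1 gives $\mathbb E_\sigma\int_\sigma^\infty DN\,dt\le L_\sigma$ on $\{\sigma<\infty\}$ for every stopping time $\sigma$. Since $m\ge1$, these dates contribute at most the sum in (A5).

Hence, for every $D$,

$$\mathbb E\int_{T_j}^\infty D\,|u(mc/x)|\,dt\le2^{-jp_2}L_0+2^{-j}.$$

Also, $\Phi(mc)\le\Phi(c)<\infty$. By (2), the plan $\hat c=wmc/(4w+4)$ has the required properties. ∎

### A.5. Existence of the discount rate

For $c\in\mathcal A(w)$ and $0<\varepsilon<1$, put $c_\varepsilon=(1-\varepsilon)c+\varepsilon\hat c\in\mathcal A(w)$.[^2] By (2), $F(c_\varepsilon,D)\le(1-\varepsilon)^{-p_1}F(c,D)$, so

$$G(D)=\inf_{c,\varepsilon}F(c_\varepsilon,D).$$

The loss from $c_\varepsilon$ is also at most $\varepsilon^{-p_1}$ times the loss from $\hat c$. Lemma 2 and dominated convergence show that the affine function $F(c_\varepsilon,\cdot)$ is norm continuous on $\mathcal D$. Its upper level sets are closed and convex, so it is weakly upper semicontinuous. The same is then true of $G$, which attains its maximum $\ell$ at some $D^*$.

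For every optimal plan $c$,

$$\ell=G(D^*)\le F(c,D^*)\le\Phi(c)=L_0=\ell.$$

Equality in the first inequality is (iii). Equality in the second gives (i) and (ii), by (A3).

Conversely, suppose that a sustainable $c\in\mathcal A(w)$ satisfies (i)–(iii). Every sustainable $c'\in\mathcal A(w)$ then has

$$L_0(c')\ge F(c',D)\ge F(c,D)=L_0(c),$$

so $c$ is optimal.

[^2]: Herdegen et al. (2021) use a similar perturbation in the unconstrained Merton problem.

### A.6. The Euler equation and uniqueness

Let $c$ be optimal, let $\delta$ satisfy (i)–(iii), and let $W$ finance $c$ from $w$. For $Z\in\mathcal Z$, the process $ZW+\int Zc\,dt$ is a nonnegative local martingale. Since $c>0$, it follows that $ZW$ is a strictly positive supermartingale. The paths of $W$ are therefore bounded away from zero on bounded intervals.

Take an optional $h$ with $|h|\le1$ that vanishes once $K$ exceeds some constant. For $|\varepsilon|\le\frac12$, put

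$$n_t=\exp\Big(-\varepsilon\int_0^th\,dK\Big),\qquad m=(1+\varepsilon h)\,n.$$

By (A4), $mc\in\mathcal A(w)$. Moreover, $m$, $1/m$, and $\partial m/\partial\varepsilon$ are uniformly bounded. We may therefore differentiate $U^\delta(mc)$ under the integral at $\varepsilon=0$. With $A=D\,(c/x)\,u'(c/x)$, condition (iii) gives

$$0=\mathbb E\int_0^\infty A_t\Big(h_t-\int_0^th\,dK\Big)dt=\mathbb E\int_0^\infty h_t\Big(A_t-\eta_t\,\mathbb E_t\int_t^\infty A_s\,ds\Big)dt.$$

Since $h$ is arbitrary, $A_t=\eta_t\,\mathbb E_t\int_t^\infty A_s\,ds$.

By (2), $p_2DN\le A\le p_1DN$. By (A1), (i), and (ii), $\mathbb E_t\int_t^\infty DN\,ds=M_tL_t$. Combining these relations gives

$$\frac{p_2}{p_1}\,\eta L\le\delta N\le\frac{p_1}{p_2}\,\eta L.$$

The upper bound in (10) follows from $L\le N$. The lower bound follows because $L=N$ whenever $\delta<\rho$.

In particular, $D^*>0$, so $F(\cdot,D^*)$ is strictly convex where it is finite. Every optimal plan minimizes this function, so the optimal plan is unique. ∎

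# Appendix B: Proof of Theorem 2

### B.1. The dual equation

Let $\tilde u(y)=\sup_c\{u(c)-yc\}$, and write $y=e^{-z}$. For real $z$ and $v$, define

$$f(z,v)=\max_{0<\delta\le\rho}\delta\,[v-\tilde u(y/\delta)].$$

The derivative of the maximand is $v-u(I(y/\delta))$, which decreases strictly from $+\infty$. The maximizer is thus unique and continuous in $(z,v)$. It equals $\min\{\rho,\ y/u'(u^{-1}(v))\}$ for $v<0$, and $\rho$ otherwise.

With this $\delta$ and $c=I(y/\delta)$, the function $f$ is continuously differentiable, and

$$v\ge u(c),\qquad(\rho-\delta)(v-u(c))=0, \tag{B1}$$

$$f=yc+\rho\,(v-u(c)),\qquad f_v=\delta,\qquad f_z=-yc.$$

The definition of $\tilde u$ also gives $f(z,u(e))\le ye$ for every $e>0$.

We seek a solution on $\mathbb R$ of

$$aJ''+(a+\nu)J'=f(z,J+J'). \tag{B2}$$

### B.2. A global solution

For $k>0$, let $J_k(z)=\tilde u(y/k)$ and $e_k=I(y/k)$. Then $J_k'$ is locally Lipschitz, $J_k+J_k'=u(e_k)$, and almost everywhere

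$$aJ_k''+(a+\nu)J_k'=\frac{\nu+a\tau(e_k)}k\,ye_k.$$

For $k=k_1$, this is at least $f(z,u(e_k))$.

For $k\ge\rho$, the choice $\delta=\rho$ gives

$$f(z,u(e_k))\ge yI(y/\rho)\ge(\rho/k)^{\tau_2}ye_k.$$

Since $\tau_2<1$, we can fix $\bar k\ge\max\{\rho,k_1\}$ with $\bar k(\rho/\bar k)^{\tau_2}\ge k_2$. Then $J_{k_1}\le J_{\bar k}$ are a subsolution and a supersolution of (B2).

Because $0<f_v\le\rho$, initial value problems for (B2) have unique global solutions. The difference $\Delta$ between two solutions satisfies

$$a\Delta''+(a+\nu-\beta)\Delta'=\beta\Delta,\qquad0\le\beta(z)\le\rho. \tag{B3}$$

If $\Delta(-n)=0$ and $\Delta'(-n)>0$, an integrating factor shows that $\Delta'\ge C_n\Delta'(-n)$ on $[-n,n]$, for a constant $C_n>0$. By varying the initial slope, we can therefore find a solution $J^n$ that agrees with $J_{k_1}$ at $\pm n$.

Both $J_{k_1}-J^n$ and $J^n-J_{\bar k}$ satisfy (B3) with "$\ge$" and are nonpositive at $\pm n$. On an interval where such a function is positive, its derivative times a positive integrating factor is nondecreasing. It therefore cannot vanish at both ends of the interval. Hence $J_{k_1}\le J^n\le J_{\bar k}$ on $[-n,n]$.

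The mean value theorem and Gronwall's inequality now bound the derivatives of $J^n$ locally, uniformly in $n$. A subsequence converges to a classical solution $J$ of (B2) with

$$J_{k_1}\le J\le J_{\bar k}. \tag{B4}$$

### B.3. Concavity and bounds

Define functions of $z$ by $w=e^zJ'$ and $v=J+J'$, so that $v'=yw'$. Evaluate $\delta$ and $c$ at $(z,v(z))$. Equation (B2) and its derivative become

$$aw'+\nu w=H\equiv c+\rho e^z(v-u(c)),\qquad aw''=(\delta-\nu)w'+H-c. \tag{B5}$$

Regard $J$ as a function $\hat J$ of $y$. Then $\hat J'=-w$ and $\hat J''=w'/y$. By (B4) and (2), $-\hat J$ lies between two positive multiples of $yI(y)$. Thus $\hat J(0+)=0$, while $\hat J\to-\infty$ and $\hat J/y\to0$ as $y\to\infty$.

Suppose that $w'(z_0)\le0$. Since $H\ge c$, (B5) implies $w'\le0$ for all $z\le z_0$. Then $\hat J$ is concave for large $y$, which is incompatible with the two limits at infinity. Hence $w'>0$.

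It follows that $\hat J$ is strictly convex and decreasing, that $v<0$, and that $w$ maps $\mathbb R$ onto $(0,\infty)$. Our candidate value function is

$$V(w)=\min_y\{\hat J(y)+yw\}.$$

It is twice continuously differentiable, with $V(w(z))=v(z)$, $V'(w(z))=y$, and

$$s\equiv\frac{w'}{w}=-\frac{V'}{wV''}>0.$$

The functions $c$ and $\delta$ are those in (15). Finally, (B4) becomes

$$k_1w\le e(w)\le\bar kw. \tag{B6}$$

With $\lambda=2\bar k/k_1$, concavity and (B6) imply

$$\frac{u(2\bar kw)-u(\bar kw)}{(\lambda-1)w}\le V'(w)\le\frac{2\,|u(k_1w/2)|}{w}.$$

By (1) and (2), $V'(w)/u'(w)$ is bounded above and away from zero. The same is then true of $\delta$, of $\eta=c/w$, and of $wV'/|V|$. Since $\nu+as=H/w\le e/w\le\bar k$, the function $s$ is bounded too.

### B.4. Verification

Let $w(z_0)$ be initial wealth, and solve

$$dz_t=(\nu+a-\delta(z_t))\,dt+\theta\,dB_t.$$

The drift is bounded and locally Lipschitz. Put $W_t=w(z_t)$, $c_t=c(z_t)$, and $\delta_t=\delta(z_t)$. Itô's formula and (B5) give

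$$dW=[(\nu+2as)W-c]\,dt+\theta sW\,dB,$$

$$dv(z_t)=\rho\,[v-u(c)]\,dt+\theta s\,WV'(W)\,dB.$$

The first equation is (12) with $\omega=s\pi/\sigma^2$, so the plan is affordable.

In the second equation, drift and volatility are bounded multiples of $|v|$, so the stochastic integral is a martingale. By (B1), $v(z_t)$ is a negative submartingale, and $\mathbb E|v(z_t)|\le|v(z_0)|$. Discounting at the rate $\rho$ and letting the horizon grow identifies $v(z_t)$ with the welfare process (6). The plan is therefore sustainable. Condition (i) is (B1), and (ii) holds because $\delta$ is bounded away from zero.

For (iii), note that $M_te^{-z_t}=e^{-z_0}\xi_t$, where $\xi_t=e^{-(\nu+a)t-\theta B_t}$. Hence

$$D_tu'(c_t)=e^{-z_0}\xi_t.$$

The process $\xi_tW_te^{\int_0^t\eta}$ is a stochastic exponential with bounded volatility, and $\eta$ is bounded above and away from zero. It follows that $\mathbb E[\xi_TW_T]\to0$ and $\mathbb E\int_0^\infty\xi c\,dt=W_0$. Every affordable $c'$ has $\mathbb E\int_0^\infty\xi c'\,dt\le W_0$ by (5). Concavity of $u$ gives

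$$U^\delta(c')-U^\delta(c)\le e^{-z_0}\,\mathbb E\int_0^\infty\xi\,(c'-c)\,dt\le0.$$

Theorem 1(b) now proves part (a). Part (b) is the first equation in (B5), because $as=\frac12\omega\pi$.

### B.5. The equity share

Dividing the second equation in (B5) by $w$ gives

$$as'=(\delta-\nu-as)\,s+\nu+as-\eta. \tag{B7}$$

As functions of $z$, $\delta$ is locally Lipschitz and $c$ is increasing and locally bi-Lipschitz. We may therefore differentiate almost everywhere. From $\delta u'(c)=e^{-z}$ and $\eta=c/w$,

$$\frac{\delta'}\delta=\gamma(c)\frac{c'}c-1,\qquad\frac{\eta'}\eta=\frac{c'}c-s.$$

On the open set where the constraint is slack, $\delta'=0$. On the set where it binds, $\eta=\nu+as$, so $\eta'=as'$ almost everywhere there. With $\psi(z)=\tau(c(z))$, differentiating (B7) gives in both cases

$$as''=b\,s'+q\,(s-\psi), \tag{B8}$$

where

$$(b,q)=\begin{cases}\big(\rho-\nu+a-2as,\ \ \eta\big)&\text{where the constraint is slack,}\\ \big(\delta-\nu-2as+a\delta\gamma(c)s/\eta,\ \ \delta\gamma(c)s\big)&\text{where it binds.}\end{cases}$$

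Where the constraint binds, $\nu+as=e/w\ge k_1$, so $s\ge\tau_1$. Thus $b$ and $q$ are bounded, and $q$ is bounded away from zero. Two facts follow.

*Fact 1: $s$ cannot be monotone on a half-line on which $s-\psi\ge\varepsilon>0$, or on which $s-\psi\le-\varepsilon$.* Integrating (B8) over $[z,z+1]$ with the factor $e^{-\int b/a}$ would bound $|s'(z)|+|s'(z+1)|$ away from zero. A monotone $s$ would then be unbounded.

*Fact 2: if $s(z_0)$ exceeds the essential supremum of $\psi$ to the right of $z_0$, then $s'(z_0)<0$.* As long as $s$ exceeds that supremum, $e^{-\int b/a}s'$ is nondecreasing. If $s'(z_0)\ge0$, then $s$ is nondecreasing on $[z_0,\infty)$, contrary to Fact 1.

Reversing the signs of $z$, of $(s,\psi)$, or of both gives three companion statements:

- $s'(z_0)>0$ if $s(z_0)$ exceeds the supremum of $\psi$ to the left;
- $s'(z_0)>0$ if $s(z_0)$ is below the infimum of $\psi$ to the right;
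- $s'(z_0)<0$ if $s(z_0)$ is below the infimum of $\psi$ to the left.

A value of $s$ outside $[\tau_1,\tau_2]$ would make $s'$ both positive and negative. This proves the bounds in (c).

Now let $\gamma$ be nonincreasing, so that $\psi$ is nondecreasing. By the first two companion statements, $s'(z)\le0$ implies $s(z)=\psi(z)$. If $s'$ were negative at a point, $\psi$ would therefore decrease strictly near that point. Hence $s'\ge0$.

Suppose that $s'(z_0)=0$, so that $s(z_0)=\psi(z_0)$, and put $d=s-s(z_0)$. To the right of $z_0$, we have $d,d'\ge0$, and (B8) gives $d''\le C(d+d')$. Gronwall's inequality forces $d=0$ there. The reflected argument applies to the left. Then $s$ is constant, and by (B8) so is $\gamma$.

Thus $s'>0$ everywhere unless $\gamma$ is constant. By Fact 1, the monotone functions $s$ and $\psi$ have the same limits at $\pm\infty$. This completes (c).

### B.6. When the constraint always binds

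Condition (17) says that $\rho s\ge\tau_2(\nu+as)$ at $s=\tau_1$ and $s=\tau_2$, and hence at all values between them.

Let $\Gamma=v-u(c)\ge0$. Where $\Gamma>0$, we have $u'(c)=y/\rho$, $c'=\tau(c)c$, and $\eta<\nu+as$. Therefore, almost everywhere on that set,

$$\Gamma'=yw\Big(s-\frac{\tau(c)\,\eta}{\rho}\Big)>0.$$

If $\Gamma$ were positive at some point, it would increase from there on. But $\Gamma<|u(c)|\to0$ as $z\to\infty$. So $\Gamma\equiv0$, and $u(c_t)=v(z_t)$ is a martingale.

In particular, the plan constructed for $\bar\rho$ has $V_t=u(c_t)$ for every rate of time preference. Together with its discount rate $\delta\le\bar\rho$, it satisfies (i)–(iii) for every $\rho\ge\bar\rho$. Uniqueness in Theorem 1 completes (d).

### B.7. Necessity of $k_1>0$ for the soft norm

The function (3) satisfies $|u(c)|\ge c^{-p_1}/p_1$. Take a constant $\delta\in(0,\rho]$ and any affordable $c$. Since $p_1\tau_1=1-\tau_1$, Hölder's inequality gives

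$$\big(p_1F(c,D)\big)^{\tau_1}w^{1-\tau_1}\ge\mathbb E\int_0^\infty D_t^{\tau_1}\xi_t^{1-\tau_1}dt=\delta^{\tau_1}\int_0^\infty e^{-[\tau_1\delta+(1-\tau_1)k_1]t}\,dt.$$

If $k_1\le0$, the right-hand side is at least $\delta^{\tau_1-1}/\tau_1$, which is unbounded as $\delta\to0$. By Theorem 1(a), no sustainable plan is affordable. ∎
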